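\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,a4paper]{geometry}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\U{\mathcal U}
\def\Out{\mathcal O}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Sharp regularity for outgoing solutions]{Sharp regularity for outgoing solutions of energy-supercritical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 35Q55}
\keywords{Nonlinear Schr\"odinger equation, outgoing waves, scattering, blow-up}

\begin{abstract}
We study radial solutions of $i\partial_tu+\Delta u=\pm|u|^pu$ with $d=3,4,5$ and $p>\frac4{d-2}$. Beceanu, Deng, Soffer and Wu obtained global solutions from outgoing data that are small in a supercritical Sobolev space, and from localized data that are small in a Fourier--Lebesgue space. We lower both regularity indices for all these powers. The Fourier--Lebesgue index becomes the optimal value $-\frac2p$. For $d=3$, for $d=4$ with $p\ge4$, and for $d=5$ with $p\ge8$, the Sobolev index becomes
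$$\frac12-\frac2p+\frac{d-2}{2(p+1)}.$$
This is the exact threshold in the focusing case. Small outgoing data of this regularity scatter, while at any lower regularity there are arbitrarily small smooth outgoing data that blow up in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\mu|u|^pu,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $\mu=1$ (defocusing) or $\mu=-1$ (focusing). The symmetry $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ singles out the Sobolev index $s_c=\frac d2-\frac2p$. Throughout we assume
$$d=3,4,5,\qquad p>\tfrac4{d-2},\qquad\text{so that}\qquad 1<s_c<\tfrac52 .$$
The conserved mass $\|u\|_2^2$ and energy
$E(u)=\frac12\|\nabla u\|_2^2+\frac\mu{p+2}\|u\|_{p+2}^{p+2}$
then lie below the critical regularity.

The small data theory at regularity $s_c$ goes back to Cazenave and Weissler \cite{CW1}. Large smooth data can blow up. This is classical for $\mu=-1$ \cite{G}, and for $\mu=1$ it is now known for certain powers in each of our dimensions \cite{MRRS,BCGS}. One therefore looks for structural conditions under which data of large or infinite critical norm give global solutions. Han and Wang \cite{HW} found such conditions in $\alpha$-modulation spaces. Beceanu, Deng, Soffer and Wu \cite{II}, following an idea of Tao \cite{T}, split a radial function as $f=f_++f_-$ into outgoing and incoming components. Large rough outgoing data for defocusing equations with $s_c\le1$ are treated in \cite{II} and by Bai, Shen and Wu \cite{BSW}.

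For $s_c>1$, the best result on outgoing data that we know of is \cite[Theorem 1.1]{III}. It gives a forward global scattering solution with $u_0=f_++g$ whenever $f,g$ are radial, $g$ is supported in $\{|x|\le1\}$, and
\begin{equation}\label{old}
\|\chi_{\le1}f\|_{\dot H^{s_c}}+\|\chi_{\ge1}f\|_{H^{s_1}}+\|\jb\xi^{s_2}\hat g\|_{L^1}\ll1 .
\end{equation}
The indices there are, for a small $\varepsilon_0>0$,
$$s_1=\max\Big\{\tfrac{s_c}d-\varepsilon_0,\ s_c-\tfrac{4d-1}{4d-2}+\tfrac2d+\varepsilon_0\Big\},\quad
s_2=\max\Big\{-\varepsilon_0,\ s_c-\tfrac{d-2}{2(d-1)}-\tfrac{d-1}{2d-1}+\varepsilon_0\Big\}.$$
Our aim is to find the optimal indices.

Write $r=|x|$ and $\kappa=\frac{d-1}2$. For radial $f$, let $f^\flat(r)=r^\kappa\chi_{\ge1/2}(r)f(r)$, extended by zero to $r<0$. For $0\le s\le s_c$ set
$$\|f\|_{\Out^s}=\|\chi_{\le1/2}f\|_{H^{s_c}(\R^d)}+\|f^\flat\|_{H^s(\R)}+\big\|\jb\xi^{s_c}\widehat{f^\flat}\big\|_{L^2(\xi<0)} .$$
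Thus $H^{s_c}_{rad}\subset\Out^s\subset H^s_{rad}$, and roughness is allowed only away from the origin and in the outgoing direction. Define
\begin{equation}\label{indices}
\begin{gathered}
s_\sharp=\frac12-\frac2p+\frac{d-2}{2(p+1)}=\frac12-\frac{3-s_c}{p+1},\\
s_*=\max\Big\{s_\sharp,\ \frac{s_c-1}3,\ \frac14-\frac{\ell_p-s_c}{p+1}\Big\},
\end{gathered}
\end{equation}
where $\ell_p=\frac74$ for $p\ge2$ and $\ell_p=\frac32$ for $p<2$. One checks that $0<s_*<\min\{\frac12,s_c-\frac34\}$, and that $s_*=s_\sharp$ in the cases
\begin{equation}\label{range}
d=3,\ p>4;\qquad d=4,\ p\ge4;\qquad d=5,\ p\ge8 .
\end{equation}

\begin{thm}\label{thm1}
Let $\mu=\pm1$. There is $\delta_0>0$ with the following property. Let $u_0=f+g$, where $f,g\in H^{s_*}(\R^d)$ are radial and
$$\delta:=\|f\|_{\Out^{s_*}}+\big\||\xi|^{-2/p}\hat g\big\|_{L^1}\le\delta_0 .$$
Then \eqref{nls} has a solution $u\in C([0,\infty);H^{s_*})$ with
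\begin{equation}\label{pointwise}
|u(t,x)-e^{it\Delta}u_0(x)|\le C\delta^{p+1}|x|^{-2/p},
\end{equation}
and $\|u(t)-e^{it\Delta}u_+\|_{H^{s_*}}\to0$ as $t\to+\infty$ for some $u_+\in H^{s_*}$. If $u_0\in H^{s'}$ with $s_*\le s'<\lfloor p\rfloor$, then continuity and scattering hold in $H^{s'}$.

The solution is unique among radial solutions in the space $S$ of Lemma \ref{lem:S} that obey $|u-e^{it\Delta}u_0|\le\delta_0|x|^{-2/p}$. On these data, $u_0\mapsto u$ is Lipschitz from $L^2$ to $S$.
\end{thm}

\begin{cor}\label{cor}
Let $f,g$ be radial, with $g$ supported in $\{|x|\le1\}$. If \eqref{old} holds with
$$s_1=s_*,\qquad s_2=-\tfrac2p,$$
then $f_++g$ gives a forward global solution and $f_-+g$ gives a backward global solution. Both scatter in $H^{s_*}$.
\end{cor}

The second theorem shows that the indices are sharp.

\begin{thm}\label{thm2}
Let $\mu=-1$ and $\epsilon>0$.
\begin{enumerate}
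\item[(a)] Assume \eqref{range} and $0\le s<s_*$. There is a radial Schwartz function $u_0$ with $\|u_0\|_{\Out^s}<\epsilon$ whose $H^3$ solution blows up at a time in $(0,\epsilon)$.
\item[(b)] Let $s<-\frac2p$. There is a radial $u_0\in C_c^\infty(\{|x|<1\})$ with $\|\jb\xi^s\hat u_0\|_{L^1}<\epsilon$ whose solution blows up at a time in $(0,\epsilon)$.
\end{enumerate}
\end{thm}

Hence, for $\mu=-1$ and under \eqref{range}, all radial Schwartz data in some ball of $\Out^s$ about the origin give forward global $H^3$ solutions if and only if $s\ge s_\sharp$. In dimension three this covers every energy-supercritical power.

\begin{remark}
The index $s_1$ of \cite{III} always exceeds $s_c-\frac23$, so it exceeds $s_*$. For $(d,p)=(3,6)$ we pass from $\frac{11}{15}+$ to $\frac5{21}$, and for $(d,p)=(5,4)$ from $\frac{121}{90}+$ to $\frac13$. The proof of Lemma \ref{lem:data} shows that the hypothesis on $g$ in \cite{III} forces $g$ to be small in $H^{s_c}$. Ours corresponds to $H^{s_c-1/2}$.
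\end{remark}

\begin{remark}
Outside \eqref{range} we do not know whether $s_*$ is optimal, and we make no blow-up claim for $\mu=1$. The powers $\frac4d\le p\le\frac4{d-2}$, which \cite{III} also allows, are not treated. Our scattering statement is in the Sobolev space of the data, whereas \cite{III} obtains convergence in $\dot H^{s_c}$ under its stronger hypotheses.
\end{remark}

We now describe the main ingredients. The argument of \cite{III} places the Duhamel term in $\dot H^{s_c}$. We use a weaker scale-invariant norm, which measures the flux of each frequency through each sphere over a limited time. A distant source then matters only through the $L^1_{t,r}$ norm of its incoming part. Terms of degree at most two in an outgoing wave have no incoming part. We estimate the remainder by a Whitney decomposition in frequency, which is a version for non-polynomial functions of the bilinear method of Tao, Vargas and Vega \cite{TVV}.

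For Theorem \ref{thm2}, note that the nonlinearity converts a small part of a concentrated outgoing bubble into an incoming wave. This wave reaches the origin with critical amplitude exactly when $s=s_\sharp$. We place logarithmically many bubbles at random radii, as in Maurey's empirical method, so that their incoming waves add up to a prescribed blow-up profile. The outgoing wave carries a large positive energy, so Glassey's argument has to be localized. The localization of Ogawa and Tsutsumi \cite{OT} needs $p\le4$. We instead combine a one-dimensional exterior estimate with an induction on the radius. Localized virial identities were used for space-time bounds at many scales by Merle and Rapha\"el \cite{MR}.

\textbf{Organization of the paper.} Section 2 collects linear tools and compares the classes of data. Sections 3 and 4 contain the estimates behind Theorem \ref{thm1}, and Sections 5 and 6 those behind Theorem \ref{thm2}. Both theorems are proved in Section 7.

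\section{Preliminary}

\subsection{Notations}
Put $F(u)=|u|^pu$ and $a=\frac2p$, so that $s_c=\kappa+\frac12-a$. The smooth radial cutoff $\chi_{\le R}$ equals $1$ for $r\le R$ and $0$ for $r\ge\frac{11}{10}R$, and $\chi_{\ge R}=1-\chi_{\le R}$. For $N\in2^{\mathbb Z}$, the Littlewood--Paley operator $P_N$ has symbol $\varphi(|\xi|/N)$ with $\operatorname{supp}\varphi\subset[\frac12,2]$, and $\tilde P_N=P_{N/2}+P_N+P_{2N}$. We write $B_R=\{|x|<R\}$ and
$$\D G(t)=\int_0^te^{i(t-t')\Delta}G(t')\,dt' .$$
A bound by $A^{-\infty}$ means a bound by $C_nA^{-n}$ for every $n$. A \emph{free wave} is a solution of the linear Schr\"odinger equation.

\subsection{Linear Schr\"odinger operator}

\begin{lem}\label{lem:1d}
Let $\frac2q+\frac1{\tilde q}\le\frac12$ and $(q,\tilde q)\ne(\infty,\infty)$. Then on $\R\times\R$
\begin{equation}\label{kpv}
\|e^{it\partial_r^2}\phi\|_{L^q_rL^{\tilde q}_t}\lesssim\|\phi\|_{\dot H^{\frac12-\frac1q-\frac2{\tilde q}}}.
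\end{equation}
If the supports of $\hat\phi_1,\hat\phi_2$ are at distance at least $\ell$, then
\begin{equation}\label{bil}
\|e^{it\partial_r^2}\phi_1\,e^{it\partial_r^2}\phi_2\|_{L^2_{t,r}}\lesssim\ell^{-1/2}\|\phi_1\|_2\|\phi_2\|_2 .
\end{equation}
\end{lem}

For $q<\infty$ and for $(q,\tilde q)=(\infty,2)$, estimate \eqref{kpv} comes from \cite{KPV}; see \cite[Section 3.1]{V} for this formulation. The other cases follow by Sobolev embedding in $t$. Estimate \eqref{bil} is the standard consequence of Plancherel's theorem.

\begin{lem}\label{lem:S}
For radial functions on $[0,\infty)\times\R^d$ let
$$\|v\|_S=\|v\|_{L^\infty_tL^2_x}+\||x|^{-1}v\|_{L^2_{t,x}}+\|r^\kappa v\|_{L^6(dt\,dr)} .$$
Let $S^*$ be the sum of the spaces with norms $\||x|G\|_{L^2_{t,x}}$ and $\|r^\kappa G\|_{L^{6/5}(dt\,dr)}$. Then $\|e^{it\Delta}\phi+\D G\|_S\lesssim\|\phi\|_2+\|G\|_{S^*}$.
\end{lem}

The homogeneous and inhomogeneous weighted $L^2$ estimates are due to Kato and Yajima \cite{KY}. The homogeneous $L^6$ estimate is the weighted Strichartz estimate of \cite{KVZ}. The other combinations follow by duality and the Christ--Kiselev lemma \cite{CK}.

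Let $j(\lambda)$ be the mean of $e^{i\lambda\omega_1}$ over the unit sphere. For $\lambda\ge0$ we have $j=e^{i\lambda}\mathfrak h+e^{-i\lambda}\bar{\mathfrak h}$, where $\mathfrak h$ is a classical symbol of order $-\kappa$ with nonzero leading coefficient. On radial functions, the kernel of $e^{it\Delta}P_1$ with respect to $\rho^{d-1}d\rho$ is therefore
\begin{equation}\label{kernel}
\begin{split}
K(t,r,\rho)&=c\int e^{-itk^2}j(kr)j(k\rho)\varphi(k)k^{d-1}dk\\
&=\jb r^{-\kappa}\jb\rho^{-\kappa}\sum_{\pm,\pm}\int e^{ik(\pm r\pm\rho)-itk^2}m_{\pm\pm}(k,r,\rho)\,dk .
\end{split}
\end{equation}
Here $m_{\pm\pm}$ is supported in $\frac12\le k\le2$, and $|\partial_k^n\partial_\rho^lm_{\pm\pm}|\lesssim\jb\rho^{-l}$.

\begin{lem}\label{lem:K}
For $t\ge0$, the kernel and its $x$-derivatives satisfy
\begin{align}
|K|&\lesssim\jb r^{-\kappa}\jb\rho^{-\kappa}\jb t^{-1/2},\label{K1}\\
|K|&\lesssim\jb r^{-\kappa}\jb{t+\rho}^{-\infty}\qquad\text{if }t+\rho\ge Cr\text{ and }\rho\notin[t/4,8t].\label{K2}
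\end{align}
Moreover, for radial $\phi$ and $G$,
\begin{equation}\label{K3}
\sup_r\jb r^\kappa\big\|P_1(e^{it\Delta}\phi+\D G)(\cdot,r)\big\|_{L^2_t}\lesssim\|\phi\|_2+\int_0^\infty\jb\rho^\kappa\|G(\cdot,\rho)\|_{L^2_t}\,d\rho .
\end{equation}
\end{lem}

\begin{proof}
Van der Corput's lemma gives \eqref{K1}, and integration by parts gives \eqref{K2}. For \eqref{K3} use Plancherel's theorem in $t$. The term with $\phi$ then follows from $|j(kr)|\lesssim\jb r^{-\kappa}$. The time Fourier transform of $\jb r^\kappa\jb\rho^\kappa1_{t>0}K$ is a sum of integrals $\int e^{ikA}m(k)(k^2-\tau-i0)^{-1}dk$. These are uniformly bounded, by partial fractions and because the Cauchy integral of $e^{ikA}m$ is $O(\|\hat m\|_1)$.
\end{proof}

\subsection{The two classes of data}
In \cite{III} one sets $\tilde f=P_{\ge1}\chi_{\ge1}f$ and $f_+=\frac12(f-\tilde f)+\tilde f_{out}$. Up to normalization,
$$\tilde f_{out}(r)=r^{2-\kappa}\int_0^\infty j_+(\rho r)\,\big(|x|^{\kappa-2}\tilde f\big)^\wedge(\rho)\,\rho^{d-1}d\rho .$$
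The function $j_+(\lambda)$ is $\int_0^1e^{i\lambda y}(1-y^2)^{(d-3)/2}dy$ with the leading contribution of the endpoint $y=0$ removed. So it is $e^{i\lambda}$ times a symbol of order $-\kappa$, plus a symbol of order $-3$. The incoming component is $f_-=\overline{(\bar f)_+}$.

\begin{lem}\label{lem:data}
Let $f,g$ be radial, with $g$ supported in $\{|x|\le1\}$, and let $0\le s\le s_c$. Then
\begin{gather*}
\|f_+\|_{\Out^s}\lesssim\|\chi_{\le1}f\|_{\dot H^{s_c}}+\|\chi_{\ge1}f\|_{H^s},\\
\|g\|_{H^{s_c-1/2}}+\||\xi|^{-a}\hat g\|_1\lesssim\|\jb\xi^{-a}\hat g\|_1 .
\end{gather*}
\end{lem}

\begin{proof}
The term $f-\tilde f$ is bounded in $H^{s_c}$. For the other term write
$$\tilde f_{out}(r)=\int_0^\infty\mathcal K\Big(\frac r{r'}\Big)\tilde f(r')\frac{dr'}{r'},\qquad
\mathcal K(\lambda)=c\lambda^{2-\kappa}\int_0^\infty j_+(\lambda\rho)j(\rho)\rho^{d-1}d\rho .$$
The phases in this oscillatory integral are $\pm\rho$ and $(\lambda\pm1)\rho$. Integration by parts shows that $\mathcal K$ is smooth for $\lambda\ne1$. It also shows that $(\lambda\partial_\lambda)^n\mathcal K$ is $O(1)$ as $\lambda\to0$ and $O(\lambda^{-1-\kappa}\log\lambda)$ as $\lambda\to\infty$. Hence $\mathcal K=\mathcal K_0+\mathcal K_1$, where
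$$\mathcal K_0(\lambda)=\int_0^\infty e^{i(\lambda-1)\rho}\mathfrak a(\lambda,\rho)\,d\rho,\qquad|(\lambda\partial_\lambda)^n\mathcal K_1|\lesssim\jb\lambda^{-\frac d2-\frac14},$$
and $\mathfrak a$ is a symbol of order zero supported in $|\lambda-1|\le\frac1{10}$.

On $B_{9/10}$ all derivatives of $\tilde f$ are $O(\|\chi_{\ge1}f\|_2)$. Therefore $|(r\partial_r)^n\tilde f_{out}|\lesssim\log(1/r)\|\chi_{\ge1}f\|_2$ for $r\le\frac35$. Since $s_c<\frac d2$, this controls $\chi_{\le1/2}\tilde f_{out}$ in $H^{s_c}$. On $r\ge\frac12$, Young's inequality bounds the contribution of $\mathcal K_1$ in every $H^n$ by $\|\tilde f\|_2$. In that region $\mathcal K_0$ acts on $r^\kappa\tilde f$, up to a smoothing operator, as a pseudodifferential operator of order zero whose symbol is supported in positive frequencies. It is thus bounded on $H^s(\R)$, and its negative frequency part is smoothing. This proves the first estimate.

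Next, $\hat g=c\,\hat\chi_{\le1}*\hat g$. Averaging this identity over spheres gives
$$|\hat g(\xi)|\lesssim\jb\xi^{1-d}\int\jb{|\xi|-|\eta|}^{-10}|\hat g(\eta)|\,d\eta\lesssim\jb\xi^{1-d+a}\|\jb\eta^{-a}\hat g\|_1 .$$
In particular $\hat g$ is bounded near $0$, and $\int\jb\xi^{d-1-2a}|\hat g|^2\lesssim\|\jb\xi^{-a}\hat g\|_1^2$.
\end{proof}

\section{Estimates on the outgoing linear flow}\label{sec:lin}

In this section and the next, $s=s_*$ and $\sigma_0=\min\{1+s,s_c-\frac12\}$. We fix $\sigma<\sigma_0$ sufficiently close to $\sigma_0$, and then a sufficiently small $\varepsilon>0$. By \eqref{indices},
\begin{equation}\label{sigma}
\max\{\tfrac12,s+\tfrac14\}<\sigma<\tfrac32,\qquad\theta:=s_c-\sigma>\tfrac12,\qquad s>s_c-2 .
\end{equation}

\subsection{The working space}
For radial $w\in L^\infty_tL^2_x$ define
$$\|w\|_X=\sup_{N,x,I}N^{1-a}\jb{Nx}^{\kappa-\theta}\Big(\|P_Nw(\cdot,x)\|_{L^2(I)}+N^{-2}\|\partial_tP_Nw(\cdot,x)\|_{L^2(I)}\Big),$$
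where $I\subset[0,\infty)$ runs over the intervals with $|I|\le N^{-2}\jb{Nx}$. This norm is invariant under dyadic scaling. Since $P_N=\tilde P_NP_N$, the same bounds hold for $N^{-n}\nabla^nP_Nw$. Sobolev embedding on time intervals of length $N^{-2}$ gives $|P_Nw|\lesssim N^a\jb{Nx}^{\theta-\kappa}\|w\|_X$. As $\kappa-\theta-a=\sigma-\frac12>0$, we can sum to get
\begin{equation}\label{Xpt}
|w(t,x)|\lesssim|x|^{-a}\|w\|_X .
\end{equation}

\subsection{The inhomogeneous estimate}
On $\R^2$ write $y=(t,r)$, $h=(h_t,h_r)$ and $\delta_hG(y)=G(y+h)-G(y)$. Fix $\mathfrak m\in C_c^\infty(\{\tau<0,\ \xi<0\})$ equal to $1$ on $[-5,-\frac15]\times[-3,-\frac13]$. The \emph{incoming part} of $G$ at frequency $N$ is
$$\Pi_NG(y)=\int k_N(h)G(y+h)\,dh,\qquad\int k_N(h)e^{i(\tau h_t+\xi h_r)}dh=\mathfrak m\Big(\frac\tau{N^2},\frac\xi N\Big).$$
For every polynomial $P$,
\begin{equation}\label{kill}
\int k_N(h)P(h)e^{i(\tau h_t+\xi h_r)}dh=0\qquad\text{if }\tau\xi\le0 .
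\end{equation}
Put $J=[2^{-6},2^6]$ and $c_R=\min\{R,R^{-1}\}^{1/2}$. Fix a real $\tilde\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $J$.

\begin{definition}
A radial function $G$ on $[0,\infty)\times\R^d$ is \emph{admissible with constant $B$} if the following holds for each dyadic $R$. The function $R^{2+a}G(R^2t,Rr)$ on $[0,\infty)\times J$ has an extension $G_R$ to $\R^2$, supported in $\R\times\operatorname{supp}\tilde\chi$, such that for all dyadic $N\ge1$ and all $h=(0,h_r)$ with $|h_r|\le N^{-1}$,
\begin{align}
\|\delta_hG_R\|_{L^1_rL^2_t(I)}&\le BN^{\frac12-\sigma}&&\text{if }|I|\le N^{-1},\label{A1}\\
\|\delta_hG_R\|_{L^1(I\times\R)}&\le B(c_R+N^{-\varepsilon})N^{-s_c}&&\text{if }|I|\le N^{-2},\label{A2}\\
\|\Pi_NG_R\|_{L^1(I\times J)}&\le B(c_R+N^{-\varepsilon})N^{-s_c}&&\text{if }|I|\le N^{-1}.\label{A3}
\end{align}
\end{definition}

By the triangle inequality, \eqref{A1} and \eqref{A2} extend to all $h_r$ at the cost of a factor $C\jb{Nh_r}$.

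\begin{prop}\label{prop:duh}
If $G$ is admissible with constant $B$, then $\|\D G\|_X\lesssim B$.
\end{prop}

\begin{proof}
Take $B=1$. By scaling it suffices to treat $N=1$ in the norm of $X$. This shifts the sequence $c_R$, of which we use only that it is summable.

\emph{Step 1: the source.} Estimate \eqref{A1} with $N=1$ and a large shift gives $\|G_R\|_{L^1_rL^2_t(I)}\lesssim1$ for $|I|\le1$. Hence, for every $I$,
$$\int_{|x|\sim R}\|G(\cdot,x)\|_{L^2(I)}dx\lesssim R^{d-2-a}(R^2+|I|)^{1/2}.$$
Since $d-2-a>0$, these bounds control all the rapidly decaying tails below, which we discard.

For $\rho\sim R\gg1$, the cancellation of the kernel of $P_1$ bounds $|P_1G(t,\rho)|$, up to such a tail, by $\int_{|h|\le\rho/2}\jb h^{-10}|G(t,\rho+h)-G(t,\rho)|\,dh$. So \eqref{A1} with $N=R$ gives
\begin{equation}\label{src}
\int_{\jb\rho\sim R}\jb\rho^\kappa\|P_1G(\cdot,\rho)\|_{L^2(I)}d\rho\lesssim R^{\kappa-a}R^{\frac12-\sigma}=R^\theta,\qquad|I|\le R .
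\end{equation}
For $R\sim1$ this follows from the previous display.

\emph{Step 2: recent times.} Fix $r$ and an interval $I$ with left endpoint $t_0$ and $|I|\le R_0:=\jb r$. Insert a smooth partition of unity in $t_0-t'$, with one piece for $t_0-t'\lesssim R_0$ and one for each dyadic $R\gg R_0$. For the first piece write $P_1=\tilde P_1P_1$. Use \eqref{K2} where $\rho\gg R_0$, and \eqref{K3} with \eqref{src} elsewhere. Its contribution to $\jb r^\kappa\|P_1\D G(\cdot,r)\|_{L^2(I)}$ is at most
$$C\sum_{1\le R\lesssim R_0}(R_0/R)^{1/2}R^\theta\lesssim R_0^\theta .$$

\emph{Step 3: earlier times.} Let $t\in I$ and $t_0-t'\in[R/2,2R]$ with $R\gg R_0$. By \eqref{K2} we may localize smoothly to $R/16\le\rho\le32R$. The terms of \eqref{kernel} containing $e^{-ik\rho}$ are $O(R^{-\infty})$. By \eqref{K1}, what remains is
$$\jb r^{-\kappa}R^{\kappa-\frac12}\iint1_{t'>0}\,\Phi(t',\rho)\tilde G(t',\rho)\,dt'd\rho,\qquad|\Phi|\lesssim1,$$
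where $\tilde G$ is $G_R$ scaled back. The function $\Phi$ is an integral over $\frac12\le k\le2$ of $e^{i(k\rho+k^2t')}$ times amplitudes of size $O(R^{1/2})$ that are smooth at scale $R$.

Write $1_{t'>0}=H_1+H_2$, where $H_1$ is bounded with spectrum in $[-\frac1{100},\frac1{100}]$ and $H_2=O(\jb{t'}^{-\infty})$. By the form of $\Phi$, when pairing with $\Phi H_1$ we may replace $\tilde G$ by $\Pi_1\tilde G$. When pairing with $\Phi H_2$ we may replace $\tilde G$ by its convolution in $\rho$ with a fixed Schwartz function of mean zero. Both replacements cost $O(R^{-\infty})$. Now \eqref{A3} and \eqref{A2} with $N=R$ bound the contribution by
$$C\jb r^{-\kappa}R^{\kappa-\frac12}R^{1-a}R^{-s_c}(c_R+R^{-\varepsilon})=C\jb r^{-\kappa}(c_R+R^{-\varepsilon}).$$
This is summable in $R$, and $|I|^{1/2}\le R_0^\theta$.

Finally, $\partial_tP_1\D G=i\Delta P_1\D G+P_1G$. The first term is treated as above. For the second, apply \eqref{K1} and \eqref{K2} at $t=0$ to $\tilde P_1P_1G$ and use \eqref{src}.
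\end{proof}

\subsection{The free evolution}
Let $u_0=f+g$ be as in Theorem \ref{thm1}. Let $\omega$ be smooth, with $\omega=0$ on $(-\infty,1]$ and $\omega=1$ on $[2,\infty)$. Put
$$Z=e^{it\partial_r^2}\omega(-i\partial_r)f^\flat,\qquad z(t,x)=\chi_{\ge1/4}(r)r^{-\kappa}Z(t,r).$$
For each dyadic $R$ we have
\begin{equation}\label{ZR}
\tilde\chi(r)R^az(R^2t,Rr)=\beta_R(r)Z_R(t,r),\qquad\|Z_R(0)\|_{\dot H^s}\lesssim c_R\delta,
\end{equation}
with $\beta_R$ bounded in $C_c^\infty$. Indeed, for $R\ll1$ we take $Z_R=0$. Otherwise we take $Z_R=R^{a-\kappa}Z(R^2t,Rr)$, whose norm is $O(R^{s-s_c}\delta)$. Each $Z_R$ is a free wave with spectrum in $[c,\infty)$ for a fixed $c>0$.

Apply \eqref{kpv} to $Z_R$ with $\tilde q=\frac{3p}2$ and $\frac1q=\min\{\frac2{3p},\frac14-\frac1{3p}\}$. This costs $\max\{\frac12-\frac2p,\frac14-\frac1p\}\le s$ derivatives. Summing over $R$ gives
\begin{equation}\label{z3p}
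\|z\|_{L^{3p/2}(dt\,dr)}\lesssim\delta .
\end{equation}

\begin{lem}\label{lem:free}
$\|e^{it\Delta}u_0-z\|_X\lesssim\delta$.
\end{lem}

\begin{proof}
The function $f_0=f-z(0)$ has $H^{s_c}$ norm $O(\delta)$. With $\chi=\chi_{\ge1/4}$,
\begin{gather*}
e^{it\Delta}u_0-z=e^{it\Delta}(f_0+g)+i\D(G'+G''),\\
G'=r^{-\kappa}(2\chi'Z_r+\chi''Z),\qquad G''=-\kappa(\kappa-1)r^{-2}z .
\end{gather*}
The term with $f_0$ is bounded by the rescaled form of \eqref{K3}. The decay of $j$ gives $|P_Ne^{it\Delta}g|\lesssim\delta N^a\jb{Nx}^{-\kappa}$, and likewise for $N^{-2}\partial_t$. This suffices since $\theta>\frac12$.

For $t\ge0$, $r\le\frac13$ and $r'\ge\frac12$, the phase $(r-r')\xi-t\xi^2$ has derivative of size $|r-r'|+2t\xi$ on $\xi>0$. So all $r$-derivatives of $G'$ are $O(\delta)$. As $G'$ is supported in a fixed annulus, Taylor expansion in $r$ shows that it is admissible with constant $C\delta$.

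For $G''$ we may take $G_R=\beta Z_R$ with $\beta$ bounded in $C_c^\infty$. By \eqref{kpv}, the left side of \eqref{A1} is $O(c_R\delta N^{-1/2-s})$. By conservation of the $L^2$ norm, that of \eqref{A2} is $O(c_R\delta N^{-2-s})$. By \eqref{kill} and Taylor expansion of $\beta$, that of \eqref{A3} is $O(c_R\delta N^{-3})$. Proposition \ref{prop:duh} completes the proof.
\end{proof}

\section{Nonlinear estimates}

The goal of this section is the following.

\begin{prop}\label{prop:nl}
If $\|w\|_X\lesssim\delta$, then $F(z+w)$ is admissible with constant $C\delta^{p+1}$.
\end{prop}

By homogeneity take $\delta=1$. Fix $R$, $N\ge1$ and $I$ with $|I|\le N^{-1}$. Extend $w$ evenly in $t$, and drop the index $R$ from $\beta_R$ and $Z_R$. We use the extension
$$G_R=F(u),\qquad u=\beta Z+W,\qquad W=\tilde\chi(r)R^aw(R^2t,Rr).$$
Below, norms are taken over $t\in I$ and over a set of $r$ of bounded measure. Implicit constants may grow polynomially in $N^2|h_t|+N|h_r|$. This is harmless because $k_N$ decays rapidly.

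\subsection{Product estimates}
Decompose $w$ in frequency and collect the frequencies up to $R^{-1}$ in one term. The definition of $X$ gives $W=\sum_{M\ge1}W_M$ with
$$\|\partial_t^l\partial_r^nW_M\|_{L^\infty_rL^2_t(I')}\lesssim M^{2l+n-\frac12-\sigma}\qquad(l\le1,\ |I'|\le M^{-1}).$$
In particular $|\partial_r^nW_M|\lesssim M^{n+\frac12-\sigma}$, and $W$ is bounded. For $\tilde q=2$ and $\tilde q=\infty$, and hence for all $\tilde q\ge2$,
$$\|\delta_hW_M\|_{L^\infty_rL^{\tilde q}_t}\lesssim M^{\frac12-\sigma-\frac2{\tilde q}}\min\{M/N,(M/N)^{1/\tilde q}\}.$$
Here, for $M>N$, we cover $I$ by $M/N$ intervals of length $M^{-1}$. Summing gives
\begin{equation}\label{dW}
\|\delta_hW\|_{L^\infty_rL^{\tilde q}_t}\lesssim N^{-\min\{1,\sigma-\frac12+\frac2{\tilde q}\}}\log(2N).
\end{equation}
For $M\le N$ and $\tilde q=2$, subtracting $h_r\partial_rW_M$ improves the factor $M/N$ to $(M/N)^2$. Since $\sigma<\frac32$,
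\begin{equation}\label{ddW}
\|\delta_hW-h_r\partial_rW_{\le N}\|_{L^\infty_rL^2_t}\lesssim N^{-\frac12-\sigma}.
\end{equation}

We write $\U$ for any sum of a constant and boundedly many moduli of free waves with spectrum in $[c,\infty)$ and $\dot H^s$ norm $O(1)$. A free wave $\zeta$ is called \emph{small} if
$$|\hat\zeta(0,\xi)|\lesssim\min\{1,|\xi|/N\}\,|\hat Z(0,\xi)| .$$
For example, $\delta_hZ$ and $N^{-1}Z(\cdot+h)$ are small.

Let $(m,q)$ be $(p,1)$, $(p-1,1)$ or, if $p\ge2$, $(p-2,2)$. Put $\gamma=\max\{\frac14,\frac12-\frac1{mq}\}$, with $\gamma=\frac14$ if $m=0$, and
\begin{align*}
\Gamma(m,q)&=\tfrac12+s-m(\gamma-s)_+\\
&=\min\big\{\tfrac12+s,\ \tfrac12+s-m(\tfrac14-s),\ 1+\tfrac1q-(m+1)(\tfrac12-s)\big\}.
\end{align*}
The three lower bounds for $s$ in \eqref{indices} give
\begin{align}
\Gamma(p-1,1)\ge\Gamma(p,1)&\ge\sigma_0-\tfrac12>0,\label{G1}\\
\tfrac12+2s+\Gamma(p-2,2)&\ge s_c\qquad(p\ge2),\label{G2}\\
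\tfrac12+s+\Gamma(p-1,1)&\ge s_c\qquad(p<2).\label{G3}
\end{align}
In \eqref{G3} we used that $s<\frac14$ when $p<2$. Also $\Gamma(p-2,2)>0$, because $(p-1)(\frac12-s)\le\frac{p-1}{p+1}(\frac32+\frac2p)<\frac32$.

\begin{lem}\label{lem:prod}
With $\Gamma=\Gamma(m,q)$ and $\zeta$ small,
\begin{gather}
\|\U^m\zeta\|_{L^q_rL^2_t}\lesssim c_RN^{-\Gamma},\qquad\|\U^m\delta_hW\|_{L^q_rL^2_t}\lesssim N^{-\Gamma-\varepsilon},\label{P1}\\
\|\U^p\|_{L^1_rL^2_t}\lesssim N^{\frac12+\sigma-s_c-\varepsilon}.\label{P2}
\end{gather}
\end{lem}

\begin{proof}
For $0\le\vartheta\le1$ let $\mathcal L_\vartheta=L^{q_\vartheta}_rL^{2/\vartheta}_t$ with $1/q_\vartheta=(1-\vartheta)(\frac12-\gamma)$. Estimate \eqref{kpv} holds in $\mathcal L_\vartheta$ with $\gamma-\vartheta(\gamma+\frac12)$ derivatives. Choose
$$\vartheta=\frac{(\gamma-s)_+}{\gamma+\frac12},\qquad\vartheta'=1-m\vartheta .$$
Then $\|\U\|_{\mathcal L_\vartheta}\lesssim1$, and $\vartheta'>0$ because $\Gamma>0$. The space $\mathcal L_{\vartheta'}$ costs $s-\Gamma$ derivatives, so $\|\zeta\|_{\mathcal L_{\vartheta'}}\lesssim c_RN^{-\Gamma}$. Next, $\Gamma<1$, and by \eqref{sigma}
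$$\Gamma=s-\tfrac12+1/q_{\vartheta'}+\vartheta'<\sigma-\tfrac12+\vartheta' .$$
So \eqref{dW} gives $\|\delta_hW\|_{\mathcal L_{\vartheta'}}\lesssim N^{-\Gamma-\varepsilon}$. Since $m/q_\vartheta+1/q_{\vartheta'}=m(\frac12-\gamma)\le\frac1q$, H\"older's inequality gives \eqref{P1}.

For $(m,q)=(p,1)$, H\"older's inequality also gives $\|\U^p\|_{L^1_rL^2_t}\lesssim N^{-\vartheta'/2}$. Thus \eqref{P2} holds if $\vartheta'/2>s_c-\frac12-\sigma_0$. This is clear if $\sigma_0=s_c-\frac12$. If $\sigma_0=1+s$, then \eqref{G1} forces $\vartheta=0$, and the inequality reads $s>s_c-2$.
\end{proof}

\subsection{Proof of \eqref{A1} and \eqref{A2}}
We have $|\delta_hF(u)|\lesssim\U^p|\delta_hu|$, and
\begin{equation}\label{split}
\delta_hu=\zeta+e,\qquad\zeta=\beta(r)\delta_hZ,\qquad e=\delta_h\beta\,Z(y+h)+\delta_hW .
\end{equation}
So \eqref{P1} and \eqref{G1} give
$$\|\delta_hF(u)\|_{L^1_rL^2_t}\lesssim(c_R+N^{-\varepsilon})N^{\frac12-\sigma_0}.$$
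This implies \eqref{A1}. If $\sigma_0=s_c-\frac12$, it also implies \eqref{A2}, by Cauchy--Schwarz in $t$.

Otherwise $s<s_c-\frac32$. Then \eqref{indices} forces $d=5$, $p>\frac83$ and $\frac12-s\le\frac2{3p}$. In particular $(p+1)(\frac12-s)<1$. At fixed time, Sobolev embedding gives $\U\in L^{2/(1-2s)}_r$. For a small wave $\zeta'$ it then gives
$$\|\U^p\zeta'\|_{L^1_r}\lesssim c_RN^{-\min\{s,\,1-(p+1)(\frac12-s)\}}\le c_RN^{2-s_c}.$$
Also $\|\delta_hW\|_\infty\lesssim N^{2-s_c-\varepsilon}$ by \eqref{dW}. Integrating over $|I|\le N^{-2}$ gives \eqref{A2}.

\subsection{Proof of \eqref{A3}}
By approximation we may assume that $\hat Z(0)\in C_c^\infty$. Below, $u$ means $u(y)$, and $DF$ is the real differential. By \eqref{split},
$$F(u(y+h))=F(u+\zeta)+DF(u)e+O\big(\U^{p-1}(|\zeta|+|e|)|e|\big).$$
We integrate each term against $k_N(h)$ and take the $L^1_y$ norm.

\emph{The last term.} Estimate \eqref{dW} with $\frac2{\tilde q}=\frac32-\sigma$, estimate \eqref{kpv} with $q=\infty$ and $\frac2{\tilde q}=\frac12-s$, and H\"older's inequality in $t$ give
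$$\|e\|_{L^\infty_rL^2_t}\lesssim N^{-\frac34-\frac\sigma2}\log(2N).$$
By \eqref{P1} and \eqref{G1}, the other factor is $O(N^{\frac12-\sigma_0})$ in $L^1_rL^2_t$. The product is $O(N^{-s_c-\varepsilon})$ provided $\frac14+\frac32\sigma_0>s_c$. For $\sigma_0=s_c-\frac12$ this is $s_c>1$. For $\sigma_0=1+s$ it follows from $3s\ge s_c-1$ and $s_c<\frac52$.

\emph{The linear term.} By \eqref{kill} we may subtract $h_r\beta'(r)Z(y+h)+h_r\partial_rW_{\le N}(y)$ from $e$. By \eqref{ddW}, what is left is $O(N^{-1/2-\sigma})$ in $L^\infty_rL^2_t$. With \eqref{P2} we obtain $O(N^{-s_c-\varepsilon})$.

\emph{The main term.} The spectrum of $Z$ is positive. Hence, as functions of $h$, all polynomials of degree at most two in $\zeta,\bar\zeta$ have spectrum in $\{\tau\xi\le0\}$. For $|Z|^2$ this is the inequality $(\xi_1^2-\xi_2^2)(\xi_1-\xi_2)\ge0$ for $\xi_1,\xi_2\ge0$. By \eqref{kill}, such polynomials may be subtracted from $F(u+\zeta)$.

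If $p<2$, subtract the Taylor polynomial of degree one. The remainder is bounded by
$$\|\U^{p-1}\zeta\|_{L^1_rL^2_t}\|\zeta\|_{L^\infty_rL^2_t}\lesssim c_RN^{-\Gamma(p-1,1)-\frac12-s},$$
and \eqref{G3} finishes the proof.

Let $p\ge2$, and let $\tilde F(\zeta)$ be $F(u+\zeta)$ minus its Taylor polynomial of degree two. Then
\begin{equation}\label{taylor}
|D^n\tilde F(\zeta)|\lesssim(|u|+|\zeta|)^{p-2}|\zeta|^{3-n},\qquad0\le n\le3 .
\end{equation}
For dyadic $\ell>0$ and $n\ge0$, let $\zeta_n$ be defined like $\zeta$, with $\hat Z$ restricted to $[n\ell,(n+1)\ell)$. Put $[n,n']=\tilde F(\zeta_n+\dots+\zeta_{n'})$ and
$$\Sigma_\ell=\sum_{n\ge0}\big([n,n+1]-[n+1,n+1]\big).$$
For large $\ell$ we have $\Sigma_\ell=\tilde F(\zeta)$. As $\ell\to0$ the sum has $O(\ell^{-1})$ terms of size $O(\ell^3)$, so it tends to zero uniformly. Therefore $\tilde F(\zeta)=\sum_\ell(\Sigma_{2\ell}-\Sigma_\ell)$. Direct expansion shows that $\Sigma_{2\ell}-\Sigma_\ell$ is the sum of
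$$Q_{n,n'}=[n,n']-[n+1,n']-[n,n'-1]+[n+1,n'-1]$$
over the pairs $(n,n')=(2l,2l+2)$, $(2l,2l+3)$, $(2l+1,2l+3)$ with $l\ge0$. If $\zeta_{mid}$ is the sum of the pieces strictly between $n$ and $n'$, then
\begin{equation}\label{Q}
Q_{n,n'}=\int_0^1\!\!\int_0^1D^2\tilde F(\zeta_{mid}+\lambda\zeta_n+\lambda'\zeta_{n'})[\zeta_n,\zeta_{n'}]\,d\lambda\,d\lambda' .
\end{equation}
By \eqref{taylor}, $|Q_{n,n'}|$ is bounded by a sum of $O(1)$ terms
\begin{equation}\label{tri}
\U^{p-2}|\zeta'||\zeta''||\zeta'''| .
\end{equation}
Here, for fixed $h$, the three factors are small free waves in $y$. The spectra of $\zeta'$ and $\zeta''$ lie in the $n$-th and $n'$-th intervals, which are at distance at least $\ell$.

For $\ell<N$ we gain a further factor $\ell/N$. Let $D_n=\partial_{h_t}+n\ell\,\partial_{h_r}$. On the support of $\mathfrak m(\tau/N^2,\xi/N)$, both $\tau$ and $\xi$ are negative, so $|\tau+n\ell\xi|\sim N(N+n\ell)$. Hence
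$$k_N=\frac1{N(N+n\ell)}D_nk_{N,n},$$
where $k_{N,n}$ obeys the same bounds as $k_N$, uniformly in $n$ and $\ell$. On the pieces in \eqref{Q}, $D_n$ produces the multiplier $i\xi(n\ell-\xi)=O(\xi\ell)$. So $D_n/(\ell(N+n\ell))$ maps each piece to $\beta(r)$ times a small wave with the same spectrum. By \eqref{taylor} and \eqref{Q}, $D_nQ_{n,n'}/(\ell(N+n\ell))$ is again bounded by terms \eqref{tri}. Integration by parts in $h$ gives the gain.

Apply \eqref{bil} to $\zeta'\zeta''$ and \eqref{P1} to $\U^{p-2}\zeta'''$, and sum over $n$ by Cauchy--Schwarz. Since $\|\min\{1,|\xi|/N\}\hat Z(0)\|_2\lesssim N^{-s}$, the main term is at most
$$C\sum_\ell\min\{1,\ell/N\}\,\ell^{-\frac12}N^{-2s}\,c_RN^{-\Gamma(p-2,2)}\lesssim c_RN^{-\frac12-2s-\Gamma(p-2,2)} .$$
By \eqref{G2} this proves \eqref{A3}, and with it Proposition \ref{prop:nl}.\qed

\section{Incoming waves generated by many bubbles}

In this section and the next, $\mu=-1$ and \eqref{range} holds. In particular $p\ge\max\{4,d\}$. The letters $z$ and $w$ take new meanings. Let $\nu=0.51$, and for radial functions set
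$$\|f\|_Y=\sup_{R\ge1}R^{-\nu}\|f\|_{H^3(B_R)},\qquad\|G\|_{\mathcal N}=\|G\|_{W^{3,1}}+\|G\|_{H^3}.$$
The radial Sobolev inequality gives
\begin{equation}\label{rs}
|\nabla^nf(x)|\lesssim|x|^{\nu-\kappa}\|f\|_Y\qquad(|x|\ge1,\ n\le2).
\end{equation}

\begin{lem}\label{lem:Y}
For radial functions and any interval $I\subset(-\infty,t]$,
\begin{gather}
\|F(f)-F(g)\|_{\mathcal N}\lesssim(\|f\|_Y+\|g\|_Y)^p\|f-g\|_Y,\label{Y1}\\
\Big\|\int_Ie^{i(t-t')\Delta}G\,dt'\Big\|_Y+|I|^{-\frac12}\Big\|\int_Ie^{i(t-t')\Delta}G\,dt'\Big\|_{H^3}\lesssim\sup_I\|G\|_{\mathcal N}.\label{Y2}
\end{gather}
If $G=G(x)$ is supported in $|x|\gtrsim N$, and if $1\le R\ll N$ and $0\le t\le2N$, then
\begin{equation}\label{Y3}
\|e^{it\Delta}G\|_{H^3(B_R)}\lesssim R^{\frac12}\big(\jb t/N\big)^{\frac12}N^{-\frac d2}\|G\|_{W^{4,1}} .
\end{equation}
\end{lem}

\begin{proof}
On $B_1$, estimate \eqref{Y1} is the usual one, as $3>\frac d2$. On $|x|\sim R$, put two factors in $L^2$ (one for the $H^3$ norm) and use \eqref{rs} for the others. The result is summable in $R$ because $2\nu+(p-1)(\nu-\kappa)<0$.

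Suppose $G$ is supported in $|x|\ge\rho_0\ge0$ and $kt+\rho_0\ge CR$. Rescaling \eqref{K1} and \eqref{K2} gives
\begin{equation}\label{far}
\|e^{it\Delta}P_kG\|_{H^3(B_R)}\lesssim\jb k^3k^{\frac12}R^{\frac12}(kt+\rho_0)^{-\frac d2}\|G\|_1 .
\end{equation}
If $\rho_0>8kt$, there is an additional factor $\jb{k\rho_0}^{-\infty}$. For $k\ge1$ we may apply this to $\Delta^2G$ and gain $k^{-4}$. Summing over $k$ proves \eqref{Y3}.

The $H^3$ bound in \eqref{Y2} is the Strichartz estimate with source in $L^2_tL_x^{2d/(d+2)}$ \cite{KT}. For the $Y$ bound, fix $R$ and normalize $\sup_I\|G\|_{\mathcal N}=1$. Let $k\ge R^{-1}$. By the same Strichartz estimate and Bernstein's inequality, the times $t-t'\le CR/k$ contribute $O((R/k)^{1/2}\min\{1,k^{1/2}\})$. By \eqref{far}, the other times contribute $O(k^{-1/2})$. For $k<R^{-1}$, the dispersive estimate gives $O(R^{d/2}k^{d-2})$. The sum over $k$ is $O(R^{1/2}\log(2R))$.
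\end{proof}

For $\eta$ with $\hat\eta\in C_c^\infty(0,\infty)$, put $\mathcal Z=e^{it\partial_y^2}\eta$ and
$$\Theta(\tau)=\int_0^\infty\!\!\int_\R e^{i(\tau y+\tau^2t)}F(\mathcal Z(t,y))\,dy\,dt .$$
The integral converges absolutely since $p>3$. For $\tau>0$ it is the amplitude of the incoming wave that $\mathcal Z$ generates.

\begin{lem}\label{lem:eta}
One can choose $\eta$ so that $\Theta(1)\ne0$.
\end{lem}

\begin{proof}
Suppose not. Replacing $\eta$ by $\mathcal Z(t)$ and differentiating in $t$ shows that $\int e^{iy}F(\eta)\,dy=0$ for all such $\eta$. Take $\eta=\phi(\epsilon y)(e^{iy}+\lambda e^{3iy})$ with $0\ne\phi\ge0$ and $\hat\phi\in C_c^\infty$. As $\epsilon\to0$,
$$\epsilon\int e^{iy}F(\eta)\,dy\to\Big(\frac p2\lambda+O(\lambda^2)\Big)\int\phi^{p+1}.$$
This is nonzero for small $\lambda>0$, a contradiction.
\end{proof}

Fix this $\eta$, and a radial $\psi$ with $\hat\psi\in C_c^\infty(\{k_-<|\xi|<k_+\})$, where $0<k_-<1$. In the rest of this section constants may depend on $\psi$. For large $N$ put
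$$\alpha=N^{-\frac{d-2}{2(p+1)}},\qquad L=\tfrac12k_-N,\qquad\chi=\chi_{\ge L}.$$
The symbol $\lessapprox$ denotes $\lesssim$ up to a power of $\log N$.

\begin{prop}\label{prop:bub}
For large $N$ there are a radial Schwartz free wave $z$ and a solution $\tilde w\in C([0,2N];H^4)$ of
\begin{equation}\label{wt}
\tilde w=i\D\big(1_{t\le N}F(\chi(z+\tilde w))\big)
\end{equation}
such that, for $0\le t\le2N$ and all $n$,
\begin{gather}
|\nabla^nz|\lessapprox\alpha\jb t^{-\frac12}\jb{r/N}^{-\infty},\qquad|\nabla^nz|\lesssim N^{-\infty}\ \text{ on }B_{2L},\label{z1}\\
\|z\|_{H^n}+N^{-1}\|xz\|_2\lessapprox\alpha N^\kappa,\qquad\|\tilde w\|_{H^4}\lessapprox N^{\frac12},\label{z2}\\
\sup_{0\le t\le2N}\|\tilde w(t)-e^{i(t-N)\Delta}\psi\|_Y\to0\quad\text{as }N\to\infty .\label{z3}
\end{gather}
Moreover $\|L^az(0,L\,\cdot)\|_{\Out^s}\lessapprox N^{s-s_\sharp}$ for $0\le s\le s_c$.
\end{prop}

\begin{proof}
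\emph{Step 1: the bubbles.} For $k\in[k_-,k_+]$ define $\lambda_k$ by $F(\lambda_k)=c_1e^{-iNk^2}k^3\hat\psi(k)$. The constant $c_1$ is chosen in Step 4. Put
$$z_k(t,x)=c_2\alpha\lambda_k(2Nk)^\kappa\int_0^\infty e^{-it\xi^2-2iNk\xi}j(\xi r)\,\xi^\kappa\hat\eta(\xi/k)\frac{d\xi}k .$$
Insert the expansion of $j$. For $t\ge0$, the phase containing $-\xi r$ is nonstationary. So is the other phase when $r\le2L$. Thus $z_k$ and its derivatives are $O(N^{-\infty})$ on $B_{2L}$, and
\begin{equation}\label{zk}
|\nabla^nz_k|\lesssim\alpha\jb t^{-\frac12}\Big\langle\frac{r-2Nk}{\jb t}\Big\rangle^{-\infty}\qquad(0\le t\le2N).
\end{equation}
Choose $c_2$ to cancel the leading coefficient of $\mathfrak h$. Then, uniformly for bounded $t\ge0$ and $y$,
\begin{equation}\label{lim}
\alpha^{-1}z_k(t,2Nk+y)=\lambda_k\mathcal Z(k^2t,ky)+O(N^{-1}).
\end{equation}

Let $\Lambda=\lceil\log^2N\rceil$, let $k_1,\dots,k_\Lambda$ be independent and uniform in $[k_-,k_+]$, and set
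$$z=\Lambda^{-\frac1{p+1}}\sum_lz_{k_l}.$$
With probability tending to one, the radii $2Nk_l$ are $N^{1/2}$-separated. We work on this event.

The bounds on $z$ in \eqref{z1} and \eqref{z2} follow from the above. For $r\gtrsim N$, the function $r^\kappa z(0,r)$ is, up to a rapidly decaying error, an integral of waves $e^{i\xi r}$ with $\xi\sim1$ whose amplitudes are symbols in $r$. Integration by parts in $r$ shows that the negative frequency term in $\|L^az(0,L\,\cdot)\|_{\Out^s}$ is $O(N^{-\infty})$. So is the term near the origin. The remaining term is $\lessapprox N^{s-s_c}\alpha N^\kappa=N^{s-s_\sharp}$.

\emph{Step 2: reduction to independent sources.} Since $\alpha^{p+1}=N^{1-d/2}$, estimate \eqref{zk} gives
\begin{equation}\label{Fz}
\|F(\chi z)\|_{H^4}\lessapprox N^{\frac12}\jb t^{-\frac p2},\qquad\|F(\chi z_k)\|_{W^{4,1}}\lesssim N^{\frac d2}\jb t^{-\frac{p-1}2}.
\end{equation}
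As long as $\|\tilde w\|_{H^4}\lessapprox N^{1/2}$, the radial Sobolev inequality gives
$$\|\chi z\|_{W^{4,\infty}}+\|\chi\tilde w\|_{W^{3,\infty}}\lessapprox\Omega(t):=\alpha\jb t^{-\frac12}+N^{-\frac12}.$$
The difference $F(\chi(z+\tilde w))-F(\chi z)$ then has norms
$$\lessapprox\Omega^p\|\tilde w\|_{H^4}\ \text{ in }H^4,\qquad\lessapprox\Omega^{p-1}\alpha N^\kappa N^{\frac12}\ \text{ in }W^{4,1}.$$
As $p\ge4$, the integral $\int_0^N\Omega^{p-1}dt$ is bounded by a negative power of $N$. A continuity argument now gives $\tilde w$ on $[0,2N]$ with \eqref{z2}. It also shows that this difference is $o(N^{d/2})$ in $L^1([0,N];W^{4,1})$.

For $t\le N^{1/4}$ the bubbles are disjoint up to $O(N^{-\infty})$. By \eqref{zk}, the times $t\ge N^{1/4}$ contribute $\lessapprox N^{\frac d2-\frac{p-3}8}$ to the $L^1_tW^{4,1}$ norms of $F(\chi z)$ and $F(\chi z_k)$. Hence
\begin{equation}\label{indep}
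\Big\|F(\chi(z+\tilde w))-\frac1\Lambda\sum_lF(\chi z_{k_l})\Big\|_{L^1([0,N];W^{4,1})}=o(N^{\frac d2}).
\end{equation}
By \eqref{Y3} and \eqref{Fz}, it follows that $\|\tilde w(t)\|_{H^3(B_R)}\lesssim R^{1/2}(\jb t/N)^{1/2}$ for $R\ll N$. For $R\gtrsim N$ we have \eqref{z2}. Recall that $\nu>\frac12$ and that $e^{it\Delta}\psi$ disperses. By a diagonal argument, \eqref{z3} for a suitable choice of the $k_l$ thus reduces to the following claim. For fixed $R$ and $\epsilon$,
$$\sup_{\epsilon N\le t\le2N}\|\tilde w(t)-e^{i(t-N)\Delta}\psi\|_{H^3(B_R)}\to0\quad\text{in probability}.$$

\emph{Step 3: one source.} By \eqref{zk} and \eqref{Y3}, we may cut $F(\chi z_k)(t',2Nk+y)$ off smoothly to a bounded set of $(t',y)$, with an error that is arbitrarily small uniformly in $N$ and $k$. The radial kernel of $e^{i(t-t')\Delta}$ is
$$c\,(t-t')^{-\frac d2}e^{i\frac{r^2+\rho^2}{4(t-t')}}j\Big(\frac{r\rho}{2(t-t')}\Big).$$
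With $\tau=N/t$ and $\rho=2Nk+y$, its phase is $\tau Nk^2+\tau ky+\tau^2k^2t'+O(N^{-1})$. Using \eqref{lim} and $(\tau-1)N=-\tau(t-N)$, we find
\begin{equation}\label{one}
i\D\big(1_{t\le N}F(\chi z_k)\big)=c_1c_3\,\tau^{\frac d2}\Theta(\tau)\,e^{-i\tau(t-N)k^2}j(\tau kr)\hat\psi(k)k^{d-1}+o(1).
\end{equation}
Here $c_3\ne0$, and the error is small in $H^3(B_R)$ uniformly in $k$ and $t\in[\epsilon N,2N]$.

\emph{Step 4: averaging.} The main term of \eqref{one} and its $x$-derivatives are bounded. They are $O(N)$-Lipschitz in $(\tau,x)\in[\frac12,\epsilon^{-1}]\times B_R$. Apply Hoeffding's inequality on a net with $N^{O(1)}$ points. Since $\Lambda/\log N\to\infty$, the average over the $k_l$ differs from the expectation by $o(1)$ in probability, uniformly in $(\tau,x)$. By Lemma \ref{lem:eta} we can choose $c_1$ so that the expectation is
$$\tau^{\frac d2}\frac{\Theta(\tau)}{\Theta(1)}\big(e^{i\tau(t-N)\Delta}\psi\big)(\tau x).$$
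For $|t-N|\le N^{1/4}$ this is $e^{i(t-N)\Delta}\psi+o(1)$ by continuity. For the other $t$, both functions are $o(1)$ by dispersion. With \eqref{indep} and \eqref{Y3}, this proves the claim.
\end{proof}

\section{A blow-up criterion}

\subsection{The profile}
We use a quadratic phase, as in \cite{CW2}. Fix a real radial $\phi\in C_c^\infty$ with $E(\phi)<0$. For small $T\in(0,1)$ put $U_0=e^{-i|x|^2/4T}\phi$. Let $V_0=\|xU_0\|_2^2$ and $V_1=4\operatorname{Im}\int\bar U_0\,x\cdot\nabla U_0$. A computation gives
\begin{equation}\label{glassey}
V_0+V_1T+8E(U_0)T^2=8T^2E(\phi)<0 .
\end{equation}
For $t\le0$ put $\lambda=1-t/T$. The solution with data $U_0$ is
$$U=\lambda^{-\frac d2}e^{-i|x|^2/(4T\lambda)}\,\tilde U(t/\lambda,x/\lambda),$$
where $\tilde U(0)=\phi$ and $i\tilde U_t+\Delta\tilde U=-(1+t/T)^{\frac{dp}2-2}F(\tilde U)$. Fix $T$ so small that $\tilde U$ exists in $H^3$ on $[-T,0]$. Then $\|U(t)\|_\infty\lesssim\jb t^{-d/2}$ for $t\le0$, and Gronwall's inequality bounds $U$ in $H^3$. Hence there is a radial $U_-\in H^3$ with
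\begin{equation}\label{U}
U(t)=e^{it\Delta}U_-+i\int_{-\infty}^te^{i(t-t')\Delta}F(U)\,dt',\qquad F(U)\in L^1((-\infty,0];H^3).
\end{equation}
In particular $\|U(t)\|_Y\to0$ as $t\to-\infty$.

\subsection{Stability of blow-up}
The perturbation in the next proposition may have very large energy.

\begin{prop}\label{prop:crit}
There is $\epsilon>0$, depending only on $d$, $p$ and $U_0$, with the following property. Let $L\ge\epsilon^{-1}$, and let $b$ be a radial $H^3$ free wave such that, for $0\le t\le L$,
\begin{gather}
\|b\|_{H^3(B_R)}\le\epsilon R^\nu\quad(1\le R\le L),\qquad|b|+|\Delta b|\le\epsilon r^{-\frac13}\quad(r\ge1),\label{B1}\\
\|b\|_{p+2}+\|\Delta b\|_{L^{p+2}(r\ge1)}\le\epsilon,\qquad\|\nabla b\|_2+L^{-1}\|xb(0)\|_2\le\epsilon L^\kappa .\label{B2}
\end{gather}
Then the $H^3$ solution $u$ with $u(0)=U_0+b(0)$ does not exist on all of $[0,2L]$.
\end{prop}

\begin{proof}
Suppose it does. Put
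$$w=u-b,\qquad A(t)=\int_0^t\|\nabla w\|_2^2\,dt',\qquad\mathcal E=\tfrac12\|\nabla w\|_2^2-\tfrac1{p+2}\|u\|_{p+2}^{p+2}.$$
Fix a smooth $\varrho\ge0$ with $\varrho(r)=r^2$ for $r\le1$, $\varrho''\le2$, and $\varrho=0$ for $r\ge C_0$, where $C_0\ge2$. Let $R_0$ be a large constant. In Steps 1--3 we assume
\begin{equation}\label{hyp}
R_0\le R\le L/C_0,\qquad1\le\tau\le2R^{1/8},\qquad A(\tau)\le R^d,
\end{equation}
and we let $0\le t\le\tau$. Implicit constants do not depend on $\epsilon$, $L$, $R$ or $\tau$.

\emph{Step 1: the exterior region.} By Hardy's inequality there is $R'\in[R/2,R]$ such that $\mathfrak g(t)=\partial_r(r^\kappa w)(t,R')$ satisfies $\|\mathfrak g\|_{L^2(0,\tau)}^2\lesssim A(\tau)/R$. For $y\in\R$ let $r=R'+|y|$ and $v(t,y)=r^\kappa w(t,r)$. Then $v(0)=0$ and
$$iv_t+v_{yy}=2\mathfrak g(t)\,\delta_{y=0}+\kappa(\kappa-1)r^{-2}v-r^\kappa F(u).$$
Set
$$\mathsf m=\sup_{[0,t]}\|w\|_2^2,\qquad\mathsf v=\tau^{-\frac1{2p}}\|v\|_{L^{2p}([0,t];L^\infty_y)}.$$
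We have $\|r^\kappa|b|^{p+1}\|_{L^1_y}\lesssim1$ by \eqref{B2} and H\"older's inequality. Also $\|r^\kappa|w|^{p+1}\|_{L^1_y}\lesssim R^{-\kappa p}\mathsf m\|v\|_\infty^{p-1}$. Convolution with $t^{-1/2}$ maps $L^2(0,\tau)$ to $L^{2p}(0,\tau)$ with norm $O(\tau^{1/(2p)})$. So the one-dimensional dispersive estimate gives
\begin{equation}\label{ext}
\mathsf v\lesssim(A(\tau)/R)^{\frac12}+\tau^{\frac12}\big(1+R^{-\frac32}\mathsf m^{\frac12}+R^{-\kappa p}\mathsf m\,\mathsf v^{p-1}\big).
\end{equation}

\emph{Step 2: mass and energy.} The conservation laws for $u$ and $b$ show that
$$\|w\|_2^2+2\operatorname{Re}\langle b,w\rangle\qquad\text{and}\qquad\mathcal E-\operatorname{Re}\langle\Delta b,w\rangle$$
are constant. Let $b'$ be $b$ or $\Delta b$. By \eqref{B1}, $|\langle\chi_{\le R}b',w\rangle|\lesssim\epsilon R^\nu\mathsf m^{1/2}$. Moreover
$$\Big|\frac d{dt}\langle\chi_{\ge R}b',w\rangle\Big|\le\|[\Delta,\chi_{\ge R}]b'\|_2\,\mathsf m^{\frac12}+\int_{r\ge R}|b'||u|^{p+1}dx .$$
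Integrating and using \eqref{B1} and \eqref{B2}, we get
\begin{equation}\label{me}
\big|\|w(t)\|_2^2-\|U_0\|_2^2\big|+|\mathcal E(t)-E(U_0)|\lesssim\epsilon\Big(R^\nu\mathsf m^{\frac12}+\tau+\tau R^{-\frac13}(R^{-\kappa}\mathsf v)^{p-1}\mathsf m\Big).
\end{equation}
We have $\frac1{16}+2\nu<2\kappa$ and $\frac18<\frac13$. So a continuity argument in \eqref{ext} and \eqref{me} gives $\mathsf m\le R^{2\nu}$ and $\mathsf v\lesssim R^\kappa$ on $[0,\tau]$. The last term of \eqref{ext} can then be absorbed. We conclude that
\begin{equation}\label{concl}
\begin{gathered}
\mathsf v\lesssim(A(\tau)/R)^{\frac12}+\tau^{\frac12},\qquad|\mathcal E-E(U_0)|\lesssim\epsilon R^{2\nu},\\
\int_0^\tau\!\!\int_{r\ge R}|w|^{p+2}dx\,dt\lesssim\tau(R^{-\kappa}\mathsf v)^pR^{2\nu}.
\end{gathered}
\end{equation}

\emph{Step 3: the localized virial identity.} Let $\varrho_R=R^2\varrho(r/R)$ and $V_R=\int\varrho_R|u|^2dx\ge0$. Then
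$$V_R''=4\int\varrho_R''|u_r|^2-\int\Delta^2\varrho_R|u|^2-\frac{2p}{p+2}\int\Delta\varrho_R|u|^{p+2}.$$
Fix $\varsigma>0$ such that $16+3\varsigma\le4dp$ and the left side of \eqref{glassey} stays negative when $8$ is replaced by $8+\frac32\varsigma$. The first integral term is at most $(8+\varsigma)\|\nabla w\|_2^2+C\epsilon^2R^{2\nu}$. Using \eqref{concl} for $\mathcal E$, we obtain
\begin{equation}\label{vir}
V_R''+\tfrac\varsigma2\|\nabla w\|_2^2\le(16+3\varsigma)E(U_0)+C\Big(\epsilon R^{2\nu}+R^{2\nu-2}+\int_{r\ge R}|w|^{p+2}dx\Big).
\end{equation}
Also $V_R(0)=V_0+O(\epsilon R^{2+2\nu})$ and $V_R'(0)=V_1+O(\epsilon R^{1+2\nu})$.

\emph{Step 4: induction on the radius.} The global virial identity reads
$$\partial_t^2\|xu\|_2^2=4dpE(u)-(2dp-8)\|\nabla u\|_2^2 .$$
Integrating twice over $[0,2L]$ and using \eqref{B2} gives $A(L)\lesssim\epsilon^2L^d$. So for small $\epsilon$ the inequality
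\begin{equation}\label{ind}
A(2R^{1/8})\le R^d
\end{equation}
holds at $R=L/C_0$.

Suppose \eqref{ind} holds at some $R\in[R_0,L/C_0]$. Take $\tau=2R^{1/8}$ and integrate \eqref{vir} twice over $[0,\tau]$. By \eqref{concl} we get $\tau A(\tau/2)\lesssim R^{2+2\nu}$. Since $2+2\nu-\frac18<3\le d$ and $R_0$ is large, this is stronger than \eqref{ind} at the radius $2^{-8}R$. Iterating, we arrive at $A(1)\le(2^8R_0)^d$.

\emph{Step 5: conclusion.} Now \eqref{hyp} holds with $\tau=1$ for all $R\in[2^8R_0,L/C_0]$, and \eqref{concl} gives $\mathsf v\lesssim1$. Integrating \eqref{vir} twice over $[0,T]$ yields
$$0\le V_R(T)\le V_0+V_1T+(8+\tfrac32\varsigma)E(U_0)T^2+CR^{2\nu-2}+C\epsilon R^{2+2\nu}.$$
The right side is negative if we first fix $R$ large and then take $\epsilon$ small. This is a contradiction.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}
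Let $z$ be as in Section \ref{sec:lin}. Define $u^{(0)}=e^{it\Delta}u_0$ and $u^{(n+1)}=u^{(0)}-i\mu\D F(u^{(n)})$. Lemma \ref{lem:free} and Propositions \ref{prop:duh} and \ref{prop:nl} give, by induction,
$$\|u^{(n)}-z\|_X\le C\delta,\qquad\|u^{(n)}-u^{(0)}\|_X\le C'\delta^{p+1}.$$
By \eqref{Xpt}, the iterates obey \eqref{pointwise} and $|u^{(n)}|\le|z|+C\delta|x|^{-a}$. For any two radial functions $u,u'$ with the latter bound, \eqref{z3p} and H\"older's inequality give
$$\|F(u)-F(u')\|_{S^*}\lesssim\delta^p\|u-u'\|_S .$$
By Lemma \ref{lem:S}, each iterate lies in $S$, and the iterates converge in $S$ to a solution satisfying \eqref{pointwise}. The same estimate with $\delta_0$ in place of $\delta$ gives uniqueness and Lipschitz dependence.

It remains to propagate regularity. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. The power weights in \eqref{z3p}, in $S^*$ and in the last two norms of $S$ are Muckenhoupt weights for the respective exponents. So $\mathcal M$ is bounded for these norms. Write $u_1=P_{\le1}u$, $u_M=P_Mu$ for $M\ge2$, and $u_{\le M}=\sum_{1\le M'\le M}u_{M'}$. For $n\le\lfloor p\rfloor$ the chain rule gives
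$$\big|\nabla^n\big(F(u_{\le M})-F(u_{\le M/2})\big)\big|\lesssim M^n(\mathcal Mu)^p\,\mathcal Mu_M .$$
Therefore each iterate satisfies
$$\|(F(u))_N\|_{S^*}\lesssim\delta^p\sum_{M\ge1}\min\{1,(M/N)^{\lfloor p\rfloor}\}\|u_M\|_S .$$
For $0<s'<\lfloor p\rfloor$, Schur's test and induction give
$$\sum_NN^{2s'}\big(\|u_N\|_S^2+\|(F(u))_N\|_{S^*}^2\big)\lesssim\|u_0\|_{H^{s'}}^2$$
for the iterates, and hence for the limit. Each $e^{-it\Delta}u_N(t)$ is continuous in $L^2$ and converges as $t\to\infty$. By dominated convergence, the same holds for $e^{-it\Delta}u(t)$ in $H^{s'}$. This proves Theorem \ref{thm1}.

Corollary \ref{cor} for $f_++g$ follows from Lemma \ref{lem:data}, since $s_*<s_c-\frac12$. The case of $f_-+g$ follows by the symmetry $u(t)\mapsto\bar u(-t)$.\qed

\subsection{Proof of Theorem \ref{thm2}}
For (b), take a radial $\phi\in C_c^\infty$ with $E(\phi)<0$. Its solution blows up by Glassey's argument \cite{G}. For $-d<s<-a$, the data $u_0=\lambda^a\phi(\lambda\,\cdot)$ satisfy $\|\jb\xi^s\hat u_0\|_1\lesssim\lambda^{a+s}$, and their lifespan is $O(\lambda^{-2})$. Let $\lambda\to\infty$. Smaller $s$ follow by monotonicity.

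For (a), let $U$ and $U_-$ be as in \eqref{U}, and let $\delta>0$ be small. Choose a radial $\psi$ with $\hat\psi\in C_c^\infty(\R^d\setminus\{0\})$ and $\|\psi-U_-\|_{H^3}\le\delta$. For large $N$ take $z$, $\tilde w$ and $L$ from Proposition \ref{prop:bub}. Let $u$ be the $H^3$ solution with $u(0)=z(0)$. Write $u=z+w$ and $w=\tilde w+v$. For $t\le N$,
$$v=i\D(F(w)+\mathcal R),\qquad\mathcal R=F(z+w)-F(\chi(z+\tilde w))-F(w).$$

We argue by continuity under the assumption $\|v(t)\|_{H^3}\le\jb t^{1/2}\log N$. On $B_{2L}$ we have $\mathcal R=-F(\chi\tilde w)+O(N^{-\infty})$. Outside $B_{2L}$,
$$\mathcal R=\big[F(z+\tilde w+v)-F(z+\tilde w)\big]-F(w).$$
On $r\ge L$, the $W^{2,\infty}$ norms of $v$ and $\tilde w$ are $\lessapprox N^{-1/2}$ by the radial Sobolev inequality. Thus
$$\|\mathcal R\|_{H^3}\lessapprox\Omega(t)^p\jb t^{\frac12}+N^{\frac{1-p}2},$$
whose integral over $[0,N]$ is $o(1)$. Let $U_N(t)=U(t-N)$. By \eqref{z3} and \eqref{U}, for large $N$,
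\begin{equation}\label{cmp}
\big\|w-U_N-i\D\big(F(w)-F(U_N)\big)\big\|_Y\le2\delta .
\end{equation}

Choose $T_1$, depending only on $U$, so that $\|U(t)\|_Y$ is small for $t\le-T_1$. On $[0,N-T_1]$, estimates \eqref{Y1}, \eqref{Y2} and \eqref{cmp} give $\|w-U_N\|_Y\lesssim\delta$ by continuity. On $[N-T_1,N]$, use $\|e^{it\Delta}G\|_Y\lesssim\|G\|_{H^3}$, \eqref{Y1} and Gronwall's inequality. This gives
$$\|w-U_N\|_Y\le C_U\delta,$$
with $C_U$ independent of $\psi$ and $N$. Now \eqref{Y1} and \eqref{Y2} give $\|v(t)\|_{H^3}\lesssim\jb t^{1/2}$, which improves the assumption. So $u$ exists on $[0,N]$ and obeys these bounds.

Put $b(t)=e^{it\Delta}(u(N)-U_0)$. For $0\le t\le N$,
\begin{multline*}
b(t)-z(N+t)=\big[\tilde w(N+t)-e^{it\Delta}\psi\big]+e^{it\Delta}(\psi-U_-)\\
+i\int_0^Ne^{i(N+t-t')\Delta}\big(F(w)-F(U_N)\big)dt'+o_{H^3}(1).
\end{multline*}
By \eqref{z3}, \eqref{Y1} and \eqref{Y2}, this has $Y$ norm at most $C_U'\delta$. By \eqref{rs}, it satisfies \eqref{B1} and the first bound in \eqref{B2} with $O(\delta)$ in place of $\epsilon$. By \eqref{z1}, $z(N+t)$ satisfies the same bounds with $o(1)$ in place of $\epsilon$. Indeed, its $W^{2,p+2}$ norm is $\lessapprox\alpha^{\frac1{p+2}}N^{\frac{d-p}{2(p+2)}}$, and $p\ge d$.

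Since $N^{1/2}=\alpha^{p+1}N^\kappa$, we have $\|\nabla u\|_2\lessapprox\alpha N^\kappa$ on $[0,N]$. Hence
$$\|xu(N)\|_2\le\|xz(0)\|_2+2\int_0^N\|\nabla u\|_2\,dt\lessapprox\alpha N^{\kappa+1}.$$
This gives the second bound in \eqref{B2}.

Fix $\delta$ small and let $N$ be large. Proposition \ref{prop:crit} shows that $u$ blows up by time $N+2L$. The rescaled solution $L^au(L^2t,Lx)$ therefore blows up at a positive time $O(N^{-1})$. By Proposition \ref{prop:bub}, its initial datum is a radial Schwartz function with $\Out^s$ norm $\lessapprox N^{s-s_\sharp}$. This tends to zero because $s<s_*=s_\sharp$.\qed

\begin{thebibliography}{99}

\bibitem{BSW} R. Bai, J. Shen and Y. Wu, Large global solutions for energy-critical nonlinear Schr\"odinger equation, arXiv:2112.15092.

\bibitem{II} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, Large global solutions for nonlinear Schr\"odinger equations II, mass-supercritical, energy-subcritical cases, arXiv:1811.04378.

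\bibitem{III} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, Large global solutions for nonlinear Schr\"odinger equations III, energy-supercritical cases, arXiv:1901.07709.

\bibitem{BCGS} K. Buck, A. Carballeira, J. G\'omez-Serrano and J. Shi, Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three, four and five, arXiv:2609.23685.

\bibitem{CW1} T. Cazenave and F. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990).

\bibitem{CW2} T. Cazenave and F. Weissler, Rapidly decaying solutions of the nonlinear Schr\"odinger equation, Comm. Math. Phys. 147 (1992).

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

\bibitem{G} R. Glassey, On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations, J. Math. Phys. 18 (1977).

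\bibitem{HW} J. Han and B. Wang, Global well-posedness for NLS with a class of $H^s$-supercritical data, arXiv:1901.08868.

\bibitem{KY} T. Kato and K. Yajima, Some examples of smooth operators and the associated smoothing effect, Rev. Math. Phys. 1 (1989).

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991).

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, The mass-critical nonlinear Schr\"odinger equation with radial data in dimensions three and higher, Anal. PDE 1 (2008).

\bibitem{MR} F. Merle and P. Rapha\"el, Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations, Amer. J. Math. 130 (2008).

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations, Invent. Math. 227 (2022).

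\bibitem{OT} T. Ogawa and Y. Tsutsumi, Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation, J. Differential Equations 92 (1991).

\bibitem{T} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004).

\bibitem{TVV} T. Tao, A. Vargas and L. Vega, A bilinear approach to the restriction and Kakeya conjectures, J. Amer. Math. Soc. 11 (1998).

\bibitem{V} S. Vento, Well-posedness for the generalized Benjamin--Ono equations with arbitrary large initial data in the critical space, arXiv:0807.2193.

\end{thebibliography}

\end{document}
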